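\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\KOMAoptions{DIV=11}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HS}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rmM}{\mathrm{M}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\DeclareMathOperator{\tr}{tr}
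\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sym}{sym}
\renewcommand{\Im}{\operatorname{Im}}

\title{Computing Vector-valued Modular Forms\\for Arbitrary Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small\noindent
\textbf{Abstract:}
We give an algorithm that computes Fourier expansions of vector-valued modular forms, with guaranteed error, for every real weight~$k$ and every finite-dimensional representation of a finite index subgroup of the modular group. It runs in deterministic polynomial time if the representation grows at most like~$\|\ga\|^\alpha$ and~$k\ge 2+\alpha$, and for every representation once the weight is large. Otherwise it needs the dimension of the space as an input, and we show that this cannot be avoided. For representations with finite image we obtain exact algebraic coefficients in all weights, in time polynomial in the input and in a given bound for the degree of the coefficient field. This rests on a height bound in which the order of the image enters only through its logarithm. Magnusson and Raum had treated congruence representations in integral weight at least~$2$.
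\\[.3\baselineskip]
\textsf{\textbf{vector-valued modular forms $\cdot$ Fourier expansions $\cdot$ noncongruence subgroups $\cdot$ heights}}
\\[.2\baselineskip]
\textsf{\textbf{MSC Primary: 11F30 $\cdot$ MSC Secondary: 11F11, 11Y16, 14G40}}
\end{abstract}

\noindent
A weight and two matrices suffice to pin down a space of vector-valued modular forms. Passing from these data to Fourier coefficients is an instance of the Riemann--Hilbert problem, and it is usually done with the help of some additional structure. For congruence representations, Eisenstein series supply that structure. Building on a spanning theorem of Raum and Xi\`a~\cite{RX}, Magnusson and Raum~\cite[Theorem~A]{MR} showed that a basis of~$\rmM_k(\rho)$ with algebraic Fourier coefficients can be computed to any precision whenever~$k\ge2$ is an integer and the kernel of~$\rho$ is a congruence subgroup. Their estimates for the running time are heuristic.

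Many natural spaces violate one of these hypotheses. Theta series and Jacobi forms lead to weight one and to half-integral weights. Most finite index subgroups of~$\mathrm{SL}_2(\ZZ)$ are not congruence subgroups. Eichler integrals and modular differential equations produce representations with infinite image, whose modular forms may have logarithmic expansions~\cite{KnM2}.

We remove both hypotheses. An arithmetic type will be any matrix-valued multiplier system of real weight, and types for finite index subgroups are included by induction. We say that~$\rho$ has \emph{growth exponent}~$\alpha\ge0$ if~$\|\rho(\ga)\|\ll\|\ga\|^\alpha$. The parameter~$\lambda$ below is a logarithmic measure of the size of~$\rho$, defined in Section~\ref{ssec:input}, and~$C_0$ is an absolute constant.

\begin{maintheorem}\label{thm:A}
Let~$k$ be real, and let~$\rho$ be an arithmetic type of weight~$k$ and dimension~$d$.
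\begin{enumerate}
\item[(1)] Given~$\dim\rmM_k(\rho)$ and positive integers~$P$ and~$B$, Algorithm~\ref{alg:main} computes the first~$P$ Fourier coefficients of a basis of\/~$\rmM_k(\rho)$ with error at most~$2^{-B}$.
\item[(2)] If~$\rho$ has growth exponent~$\alpha$ and~$k\ge2+\alpha$, or if~$k\ge C_0\lambda$, then the algorithm finds the dimension by itself and runs in deterministic time polynomial in~$d$, $k$, $\lambda$, $P$, and~$B$.
\item[(3)] If~$\rho$ has growth exponent~$\alpha$ and~$k<-\alpha$, then~$\rmM_k(\rho)=0$. For every integer~$\alpha\ge0$ and every rational~$k$ with~$-\alpha\le k<2+\alpha$, no algorithm determines~$\dim\rmM_k(\rho)$ from approximations to~$\rho$ for all types of growth exponent~$\alpha$.
\end{enumerate}
\end{maintheorem}

Theorem~\ref{thm:numerical} states the first two parts more precisely. Part~(2) contains all unitary types in all real weights~$k\ge2$, and part~(3) shows that its range is optimal. A spanning set can be computed essentially as fast, in terms of~$d$, as two $d\times d$ matrices can be multiplied. For Weil representations and induced characters in fixed weight~$k>2$, the cost drops to~$d^{2+\epsilon}$, which is almost the size of the output (Corollary~\ref{cor:fast}).

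If~$\rho$ has infinite image, the Fourier coefficients involve periods, and one does not expect them to be algebraic. If it has finite image, we recover them exactly, and no weight has to be excluded. They then lie in a number field~$F_\rho$, defined in Section~\ref{ssec:field}.

\begin{maintheorem}\label{thm:B}
Let~$\rho$ be a type of any weight~$k$ with finite image, given by matrices over a number field~$K$ with total bit length~$\ell$. There is a deterministic algorithm that, given~$P$ and any~$D\ge[F_\rho:\QQ]$, computes exactly the first~$P$ Fourier coefficients of a basis of\/~$\rmM_k(\rho)$ with algebraic coefficients, in time polynomial in~$\ell$, $|k|$, $P$, and~$D$.

One can always take~$D=2^{O(\ell^2)}$. For congruence types of level~$N$ in integral or half-integral weight, one can take~$D=24N[K:\QQ]$.
\end{maintheorem}

Theorem~\ref{thm:A} is founded on a stability estimate, Theorem~\ref{thm:gap}: a Fourier series that is almost invariant under~$\tau\mapsto-1/\tau$ is close to a modular form, with a constant that does not involve~$d$ or any level. Theorem~\ref{thm:B} needs in addition the height bound of Theorem~\ref{thm:height}. The image~$G$ of~$\rho$ can have order as large as~$d!$, so that bounds polynomial in the degree of the modular curve of~$\ker\rho$ are of no use here. Ours is polynomial in~$\log\#G$, and the algorithm never constructs that curve.

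Several of our tools have a history. Imposing automorphy on a truncated Fourier series is Hejhal's method~\cite{Hej}, which was developed for noncongruence groups in~\cite{KMSV,BMR}. Booker, Str\"ombergsson, and Venkatesh~\cite{BSV} certified Maass forms by gluing an approximate solution into an automorphic function, and we use the same device. Vector-valued Poincar\'e series of large weight were studied by Knopp and Mason~\cite{KnM1,KnM2}, and the vector bundles that we use are those of Candelori and Franc~\cite{CF}. The combination of approximation and height bounds follows Edixhoven and Couveignes~\cite{EC}. The closest earlier height bound known to us is that of Javanpeykar~\cite{Jav}, who bounded the Arakelov invariants of a Belyi curve polynomially in the degree of the cover. Our proof is an application of Bost's slope method. Other algorithms are discussed in Section~\ref{sec:comparison}.

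Two questions remain open. The bound~$D$ in Theorem~\ref{thm:B} is part of the input, and we do not know how to certify the result equally fast when no good bound is known in advance. Further, part~(3) of Theorem~\ref{thm:A} concerns types given by approximations. We do not know whether the dimension is computable in small weight for types of infinite image that are given by algebraic matrices.

\section{Preliminaries}

Throughout, $C$, $C_0$, $C_1$, $C_2$, and~$c$ denote positive, effective, absolute constants.

\subsection{Arithmetic types and modular forms}

We write~$\Ga=\mathrm{PSL}_2(\ZZ)$ with its usual generators~$S$ and~$T$, and~$\cF\subset\HS$ for the closed standard fundamental domain. We set~$\tau=x+iy$, $e(z)=\exp(2\pi iz)$, $q=e(\tau)$, and~$J(\ga,\tau)=\ga_{21}\tau+\ga_{22}$. Vectors carry the Euclidean norm and complex matrices the operator norm, while~$\|\ga\|^2$ is the sum of the squares of the entries of~$\ga$. For~$\tau\in\cF$ we have
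\begin{gather}\label{eq:lattice}
  |J(\ga,\tau)(\ga\tau+i)|^2
  =|\ga_{11}\tau+\ga_{12}|^2+|\ga_{21}\tau+\ga_{22}|^2+2y
  \ge\tfrac12\|\ga\|^2 .
\end{gather}

An \emph{arithmetic type} of weight~$k\in\RR$ and dimension~$d$ is a map~$\rho:\mathrm{SL}_2(\ZZ)\to\mathrm{GL}_d(\CC)$ such that
\begin{gather*}
  (f|\ga)(\tau)=J(\ga,\tau)^{-k}\rho(\ga)^{-1}f(\ga\tau),
\end{gather*}
with the principal branch, defines an action of~$\Ga$ on functions~$f:\HS\to\CC^d$. For integral~$k$ these are the representations with~$\rho(-1)=(-1)^k$. An arbitrary representation or multiplier system of a finite index subgroup is reduced to this case by inducing it and discarding the summand on which~$-1$ acts nontrivially. Neither step changes the space of modular forms. Let~$\nu_w$ be the type of~$\eta^{2w}$. Its values have modulus one, and~$\nu_w\rho$ is a type of weight~$k+w$. In particular, $\nu_{-k}\rho$ is a representation of~$\Ga$.

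The space~$\rmM_k(\rho)$ consists of the invariant holomorphic functions that grow at most polynomially on~$\cF$. Let~$L$ be the unique matrix with~$e(L)=\rho(T)$ whose eigenvalues have real part in~$[0,1)$, and put~$q^L=e(\tau L)$. A $T$-invariant holomorphic function on a half plane~$y>y_0$ has an expansion
\begin{gather*}
  f(\tau)=q^L\sum_{n\in\ZZ}c(f;n)\,q^n,\qquad c(f;n)\in\CC^d .
\end{gather*}
It grows at most polynomially in vertical strips if and only if~$c(f;n)=0$ for all~$n<0$. Indeed, $q^{L+n}c(f;n)$ is a Fourier integral of~$f$, and for~$n<0$ it grows exponentially unless it vanishes. The \emph{first~$P$ Fourier coefficients} are the~$c(f;n)$ with~$0\le n<P$. If~$\rho(T)$ has finite order, their components in the eigenspaces of~$L$ are the usual coefficients of~$q^s$ for~$0\le s<P$.

\subsection{The input and the stable range}\label{ssec:input}

In Theorem~\ref{thm:A} the input consists of~$k$, $\rho(S)$, and~$L$, which the algorithm may read to any number of binary digits, and of an integer~$\lambda\ge1$ such that
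\begin{gather}\label{eq:size}
  \|\rho(S)\|\le2^\lambda
  \quad\text{and}\quad
  \|e(zL)\|\le2^\lambda\quad\text{for all $z\in\CC$ with $|z|\le1$.}
\end{gather}
For unitary matrices, \eqref{eq:size} holds with~$\lambda=10$. Time is measured in bit operations. Let~$1-\delta$ be the largest real part of an eigenvalue of~$L$, so that~$0<\delta\le1$.

\begin{definition}\label{def:stable}
The input is in the \emph{stable range} if one of the following holds.
\begin{enumerate}
\item[(i)] There is~$0\le\alpha\le k-2$ with~$\|\rho(\ga)\|\le2^\lambda\|\ga\|^\alpha$ for all~$\ga$ and~$k-2-\alpha+\delta\ge2^{-\lambda}$.
\item[(ii)] We have~$k\ge C_0\lambda$.
\end{enumerate}
\end{definition}

Since~$\delta>0$, every type of growth exponent~$\alpha\le k-2$ satisfies~(i) for some~$\lambda$. This is the~$\lambda$ meant in the first alternative of Theorem~\ref{thm:A}(2).

Let~$\Lambda$ be an integer between~$\lambda+|k|$ and~$\lambda+|k|+2$. We write~$a\lesssim b$ if~$a\le2^{C\Lambda}b$. For fixed~$\ga$ and for~$\tau$ in a fixed compact subset of~$\HS$, the quantities~$J(\ga,\tau)^{\pm k}$, $\rho(\ga)^{\pm1}$, and~$q^{\pm L}$ have norm~$\lesssim1$. Put~$\|u\|_\infty=\sup_\cF|q^{-L}u|$. If~$u$ is invariant under~$\Ga$, then~$q^{-L}u$ is periodic. The part of the strip~$|x|\le\frac12$, $y\ge\frac23$ that lies outside~$\cF$ is relatively compact, and therefore
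\begin{gather}\label{eq:spread}
  \sup_{y\ge2/3}|q^{-L}u|\lesssim\|u\|_\infty .
\end{gather}

\subsection{Heights}\label{ssec:heights}

Sums over the places~$v$ of a number field~$F$ are weighted by~$[F_v:\QQ_v]/[F:\QQ]$, and~$|\cdot|_v$ extends a standard absolute value of~$\QQ$. The height of a finite family~$(a_i)$ in~$F$ is~$\sum_v\log\max_i(1,|a_i|_v)$. If a matrix has~$u$ rows and height~$h$, then by Cramer's rule its reduced row echelon form and some basis of its left kernel have height~$O(uh+u\log u)$, whatever the number of columns. We use three results from the literature.

\emph{Bost's bound} \cite[Corollaire~8.4]{GR}. Let~$A$ be an abelian variety of dimension~$g$ over~$F$, and let~$\theta$ be a nonzero invariant $g$-form. Define~$\|\theta\|_v$ by the N\'eron model at finite places, and by~$\|\theta\|_v^2=|\int_{A_v(\CC)}\theta\wedge\bar\theta|$ at infinite places. The Faltings height~$-\sum_v\log\|\theta\|_v$ is at least the stable one, and the latter is at least~$-Cg$.

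\emph{The reduced fibre theorem} \cite{BLR}, \cite[Tag~09IL]{Stacks}. Let~$Z\to\PP^1$ be a finite morphism from a smooth, geometrically connected curve over a number field. Over a suitable finite extension~$F$, the normalization of~$\PP^1_{\cO_F}$ in~$F(Z)$ is smooth over~$\cO_F$ at the generic points of all fibres.

\emph{Recognition of algebraic numbers} \cite{KLL}. Given bounds for the degree and the height of an algebraic number, its minimal polynomial can be computed from polynomially many of its digits, in time polynomial in these bounds.

\section{Main algorithm}\label{sec:main}

We realize~$\rmM_k(\rho)$ as the kernel of a Hermitian form on a Hilbert space of power series. The algorithm computes the orthogonal projection onto this kernel by raising a finite matrix to a high power. Its speed depends on a spectral gap, which we bound by solving the inhomogeneous Cauchy--Riemann equation.

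\subsection{The Cauchy--Riemann equation}

\begin{proposition}\label{prop:dbar}
Assume that the input is in the stable range. Let~$\varphi:\HS\to\CC^d$ be smooth and zero for~$y\ge2$, and assume that~$\varphi\,d\bar\tau$ is invariant under~$\Ga$. Then there is a continuous invariant function~$u$ with~$\partial u/\partial\bar\tau=\varphi$ in the sense of distributions and~$\|u\|_\infty\lesssim\sup_\cF|\varphi|$.
\end{proposition}

\begin{proof}
We may assume that~$\sup_\cF|\varphi|=1$.

\emph{Case~(i).} Multiplication by~$\eta^{12\delta}$ replaces~$k$ by~$k+6\delta$ and~$L$ by~$L+\delta/2$, whose eigenvalues still have real part in~$[0,1)$. It preserves~$\|\rho(\ga)\|$, and it changes the norms of~$\varphi$ and~$u$ by bounded factors. We may therefore assume that~$k-2-\alpha\ge2^{-\lambda}$. Put
\begin{gather*}
  u_0(\tau)=\frac1\pi\int_\cF\frac{\varphi(z)}{\tau-z}\,\frac{(z+i)^k}{(\tau+i)^k}\,dA(z),
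  \qquad
  u=\sum_{\ga\in\Ga}u_0|\ga ,
\end{gather*}
where~$dA$ is Lebesgue measure. The function~$u_0$ is continuous, we have~$|u_0(\tau)|\lesssim|\tau+i|^{-k}$, and~$\partial u_0/\partial\bar\tau$ equals~$\varphi$ on~$\cF$ and zero elsewhere. The matrix~$\rho(\ga)^{-1}$ has the same norm as~$\rho(\ga^{-1})$, and~$\|\ga^{-1}\|=\|\ga\|$. Hence~\eqref{eq:lattice} gives~$|(u_0|\ga)(\tau)|\lesssim\|\ga\|^{\alpha-k}$ for~$\tau\in\cF$. There are~$O(t^2)$ elements with~$\|\ga\|\le t$, so that
\begin{gather*}
  \sum_{\ga\in\Ga}\|\ga\|^{\alpha-k}\ll1+\frac1{k-2-\alpha}\lesssim1 .
\end{gather*}
Thus the series converges absolutely and locally uniformly on~$\cF$ and on each of its translates. Its sum~$u$ is continuous and invariant, satisfies~$\partial u/\partial\bar\tau=\varphi$, and is~$\lesssim1$ on~$\cF$. It is holomorphic for~$y>2$, so~$q^{-L}u$ is holomorphic at~$q=0$. The maximum principle now gives~$\|u\|_\infty\lesssim1$.

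\emph{Case~(ii).} Write~$k=k_0+12m$ with~$0\le k_0<12$, and identify the modular curve~$X(2)$ with~$\PP^1$. The representation~$\nu_{-k}\rho$ defines a flat bundle on the complement of the three cusps. Extend it to a bundle~$\mathcal V$ on~$X(2)$ by means of the frame~$q^{L-k_0/12}$ at~$\infty$ and its translates at the other cusps. Division by~$\eta^{2k}$ identifies $\Ga(2)$-invariant functions with sections of~$\mathcal V(2m\cdot\text{cusps})\cong\mathcal V\otimes\cO(6m)$. This isomorphism comes from the $m$-th power of a fixed isomorphism of line bundles.

Fix a finite cover of~$X(2)$ by discs~$U_i$, three of which are small discs around the cusps, while the closures of the others contain no cusp. Use the above frames on the former, and on the latter the constant frames on fixed lifts to~$\HS$. By~\eqref{eq:size}, all transition matrices have norm at most~$2^{C\lambda}$. We measure sections and forms by their sup norms in these frames, with the Fubini--Study metrics on~$\cO(6m)$ and~$\PP^1$.

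The integral operator~$\mathcal K$ with kernel
\begin{gather*}
  \frac1{\pi(z-\zeta)}\Big(\frac{1+z\bar\zeta}{1+|\zeta|^2}\Big)^{6m+1}
\end{gather*}
is an $\mathrm{SU}_2$-equivariant right inverse of~$\bar\partial$ on~$\cO(6m)$. With respect to the Fubini--Study metrics and area, this kernel has norm~$(\cos\vartheta)^{6m+1}/(\pi\sin\vartheta)$, where~$2\vartheta$ is the angle between~$z$ and~$\zeta$ on the sphere. Choose a partition of unity~$\chi_i$ subordinate to the cover, and functions~$\chi_i'\in C_c^\infty(U_i)$ that equal one near the support of~$\chi_i$. Set~$\mathcal R\varphi=\sum_i\chi_i'\,\mathcal K(\chi_i\varphi)$, where in the $i$-th term~$\mathcal K$ acts on coordinates in the $i$-th frame. Then
\begin{gather*}
  \bar\partial\mathcal R=1+\mathcal E,\qquad
  \mathcal E\varphi=\sum_i\bar\partial\chi_i'\cdot\mathcal K(\chi_i\varphi).
\end{gather*}
We have~$\|\mathcal R\|\le2^{C\lambda}$. The supports of~$\bar\partial\chi_i'$ and~$\chi_i$ are a fixed distance apart, so~$\|\mathcal E\|\le2^{C\lambda-cm}$. We choose~$C_0$ so large that this is at most~$\frac12$. Then~$\mathcal R(1+\mathcal E)^{-1}$ is a right inverse of~$\bar\partial$ of norm~$\lesssim1$, which maps bounded forms to continuous sections. Apply it to~$\eta^{-2k}\varphi\,d\bar\tau$, multiply by~$\eta^{2k}$, and average over the six cosets of~$\Ga(2)$. These identifications change norms by factors~$\lesssim1$, so the result is the desired function~$u$.
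\end{proof}

\subsection{Almost modular functions}

Let~$\Omega$ be the half plane~$y>\frac45$, and put~$R=\exp(-8\pi/5)$. For $T$-invariant functions on~$\Omega$, set
\begin{gather*}
  \|f\|^2=\int_{|q|<R}|q^{-L}f|^2\,dA(q).
\end{gather*}
The holomorphic functions of finite norm form a Hilbert space~$\cH$, which contains~$\rmM_k(\rho)$. It has the orthonormal basis
\begin{gather*}
  \phi_{n,i}=\sqrt{(n+1)/\pi}\;R^{-n-1}\,q^{L+n}\mathfrak e_i,
  \qquad n\ge0,\ 1\le i\le d,
\end{gather*}
where~$\mathfrak e_i$ is the standard basis of~$\CC^d$. We measure the failure of modularity on the $S$-invariant lens
\begin{gather}\label{eq:lens}
  \Omega\cap S\Omega=\Big\{|x|<\tfrac35,\ \tfrac45<y<\tfrac58+\sqrt{\tfrac{25}{64}-x^2}\Big\}
\end{gather}
by the Hermitian form
\begin{gather*}
  Q(f)=\int_{\Omega\cap S\Omega}\big|(f|S)-f\big|^2\,dx\,dy .
\end{gather*}
Clearly~$Q(f)\lesssim\|f\|^2$.

\begin{theorem}\label{thm:gap}
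The kernel of~$Q$ on~$\cH$ is~$\rmM_k(\rho)$. If\/~$\Pi$ denotes the orthogonal projection onto it, then there is a constant~$\kappa$ such that
\begin{gather*}
  \|f-\Pi f\|^2\le\kappa\,Q(f)\qquad\text{for all $f\in\cH$.}
\end{gather*}
In the stable range, one can take~$\kappa\lesssim1$.
\end{theorem}

\begin{proof}
Fix a smooth function~$\psi_0\ge0$ of~$y$ that vanishes for~$y\le0.82$ and equals one for~$y\ge0.85$. Since~$0.85<\sqrt3/2$, we may divide~$\psi_0(y)$ by the sum of the~$\psi_0(\Im\ga\tau)$ over~$\langle T\rangle\backslash\Ga$. We obtain a function~$\psi$ whose translates form a partition of unity. For~$f\in\cH$, the function
\begin{gather*}
  \tilde f(\tau)=\sum_{\ga\in\langle T\rangle\backslash\Ga}\psi(\ga\tau)\,(f|\ga)(\tau)
\end{gather*}
is smooth and invariant on all of~$\HS$. If both~$\tau$ and~$\ga\tau$ lie in~$\Omega$, then~$|\ga_{21}|\le1$, because~$\ga_{21}^2\,y\Im\ga\tau\le1$. With~$h=(f|S)-f$, we thus have on~$\Omega$
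\begin{gather}\label{eq:glue}
  \tilde f-f=\sum_{b\in\ZZ}\psi(ST^b\tau)\,(h|T^b)(\tau).
\end{gather}
The right hand side vanishes for~$y>\frac54$, and on the strip~$|x|\le\frac12$ only~$|b|\le1$ contributes. For~$\tau\in\cF$, it involves only values of~$h$ on a fixed compact subset of the lens, where~$|h|\ll Q(f)^{1/2}$ by the mean value inequality. As~$f$ and~$h$ are holomorphic, we conclude that
\begin{gather}\label{eq:glue-bound}
  \|\tilde f-f\|+\|\tilde f-f\|_\infty+\sup_\cF|\partial\tilde f/\partial\bar\tau|\lesssim Q(f)^{1/2}.
\end{gather}
If~$Q(f)=0$, then~$\tilde f$ is a modular form that extends~$f$. This determines the kernel.

In the stable range, apply Proposition~\ref{prop:dbar} to~$\varphi=\partial\tilde f/\partial\bar\tau$. Then~$\tilde f-u$ lies in~$\rmM_k(\rho)$. By~\eqref{eq:spread} and~\eqref{eq:glue-bound}, its distance from~$f$ is at most~$\|\tilde f-f\|+\|u\|\lesssim Q(f)^{1/2}$.

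In general, \eqref{eq:spread} applied to~$\tilde f$ and~\eqref{eq:glue-bound} yield
\begin{gather}\label{eq:apriori}
  \|f\|\lesssim Q(f)^{1/2}+\|f\|_\infty .
\end{gather}
If no~$\kappa$ existed, there would be unit vectors~$f_i\perp\rmM_k(\rho)$ with~$Q(f_i)\to0$. By Montel's theorem a subsequence converges for~$\|\cdot\|_\infty$, and by~\eqref{eq:apriori} it converges in~$\cH$. Its limit is a unit vector that lies in~$\rmM_k(\rho)$ and is orthogonal to it, which is absurd.
\end{proof}

\subsection{Truncated Fourier expansions}

Let~$\cH_M$ be the span of the~$\phi_{n,i}$ with~$n<M$, and write~$f_M$ for the orthogonal projection of~$f$ to~$\cH_M$. If~$f$ is a modular form, then~$\|f\|_\infty\ll\|f\|$, the bound~\eqref{eq:spread}, and Cauchy's estimate give~$|c(f;n)|\lesssim\exp(4\pi n/3)\|f\|$. Since~$R\exp(4\pi/3)<\frac12$, it follows that~$\|f-f_M\|\lesssim2^{-M}\|f\|$.

We can therefore fix an integer~$C_1$ such that~$\beta=2^{C_1\Lambda}$ satisfies
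\begin{gather}\label{eq:beta}
  Q(f)\le\beta\|f\|^2\ \text{ on $\cH$,}\qquad
  \|f-f_M\|\le\beta2^{-M}\|f\|\ \text{ on $\rmM_k(\rho)$,}
\end{gather}
and such that~$\kappa=\beta$ is admissible in the stable range. Put~$M_0=C_1\Lambda+1$, $n_0=dM_0$, and~$r=\dim\rmM_k(\rho)$. Then
\begin{gather}\label{eq:sturm}
  \|f_{M_0}\|^2\ge\tfrac34\|f\|^2\qquad\text{for all $f\in\rmM_k(\rho)$.}
\end{gather}
In particular~$r\le n_0$, and the~$n_0$ forms~$\Pi\phi_{n,i}$ with~$n<M_0$ span~$\rmM_k(\rho)$.

Let~$Q_M$ be the Hermitian matrix of~$Q$ on~$\cH_M$ in the basis~$\phi_{n,i}$. We extend operators on~$\cH_M$ by zero to~$\cH$.

\begin{lemma}\label{la:power}
Let~$1\le s\le2^M$ be an integer and~$X=(1-Q_M/\beta)^s$ on~$\cH_M$. Then
\begin{gather*}
  \|X-\Pi\|^2\le\tr X-r+4r\beta^22^{-M}
  \quad\text{and}\quad
  -2r\beta^22^{-M}\le\tr X-r\le dM\exp\Big(\!-\frac{s}{\beta\kappa}\Big).
\end{gather*}
\end{lemma}

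\begin{proof}
We have~$0\le X\le1$. Let~$f\in\rmM_k(\rho)$ be a unit vector and~$t=\|f-f_M\|$. Then~$Q(f_M)=Q(f-f_M)\le\beta t^2$. Bernoulli's inequality and~\eqref{eq:beta} give
\begin{gather*}
  \langle Xf,f\rangle\ge\|f_M\|^2-sQ(f_M)/\beta\ge1-(s+1)t^2\ge1-2\beta^22^{-M}.
\end{gather*}
Hence~$\tr X\ge\tr X\Pi\ge r-2r\beta^22^{-M}$. The first claim follows from~$\|X-\Pi\|^2\le\tr(X-\Pi)^2\le\tr X-2\tr X\Pi+r$. Finally, $Q(f)\ge\|f\|^2/\kappa$ on a subspace of~$\cH_M$ of codimension at most~$r$. So all but at most~$r$ eigenvalues of~$X$ are bounded by~$\exp(-s/\beta\kappa)$.
\end{proof}

\subsection{The algorithm and its running time}

\begin{theorem}\label{thm:numerical}
Algorithm~\ref{alg:main} terminates and returns, with error at most~$2^{-B}$, the first~$P$ Fourier coefficients of a basis of\/~$\rmM_k(\rho)$ that is orthonormal in~$\cH$. In the stable range, it takes time~$(d+\Lambda+P+B)^{O(1)}$.
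\end{theorem}

\begin{algorithm}\label{alg:main}
The input consists of~$k$, $\rho(S)$, $L$, $\lambda$, $P$, $B$, and either the assurance that it is in the stable range or the dimension~$r$.
\begin{enumerate}
\item Set~$b=B+\lceil C_2(P+n_0\log n_0)\rceil$. Let~$M\ge P+M_0$ be minimal with~$2^M\ge8dM\beta^24^b$.
\item In the stable range, compute~$X=(1-Q_M/\beta)^s$ for~$s=\beta^2M$, and let~$r$ be the integer nearest to~$\tr X$.
\item Otherwise, compute~$X=(1-Q_M/\beta)^s$ for~$s=2^M$. Increase~$M$ until the computed value of~$\tr X$ shows that~$\tr X\le r+4^{-b}/2$.
\item Start with~$I=\emptyset$, and enlarge~$I$ successively by~$r$ indices~$(n,i)$ with~$n<M_0$. Each time, choose the index that maximizes the principal minor of~$X$ on the enlarged set.
\item Apply the Gram--Schmidt process to the columns of~$X$ indexed by~$I$, and output the first~$P$ Fourier coefficients of the resulting vectors.
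\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:numerical}]
As~$r\le dM$, the choice of~$M$ ensures that~$4r\beta^22^{-M}\le4^{-b}/2$ and~$\beta^2M\le2^M$. In Step~2, Lemma~\ref{la:power} gives~$|\tr X-r|\le4^{-b}/4$, so~$r$ is found correctly. Step~3 terminates by the same lemma, since~$\kappa$ is finite. In both cases we arrive at~$\|X-\Pi\|\le2^{-b}$.

The principal submatrix~$\Pi_I$ of~$\Pi$ is the Gram matrix of the forms~$\Pi\phi_{n,i}$ with~$(n,i)\in I$. Suppose that it is invertible and that~$\#I<r$, and let~$U\ne0$ be the orthogonal complement of these forms in~$\rmM_k(\rho)$. Adding an index~$(n,i)$ multiplies~$\det\Pi_I$ by the squared length of the projection of~$\phi_{n,i}$ to~$U$. By~\eqref{eq:sturm}, these~$n_0$ factors have sum at least~$\frac34$. The relevant minors of~$X$ and~$\Pi$ differ by at most~$n_02^{-b}$. If~$C_2$ is large, it follows by induction that~$\det\Pi_I\ge(2n_0)^{-\#I}$ throughout Step~4. Hence the selected columns of~$\Pi$ form a basis of~$\rmM_k(\rho)$. By its determinantal formulas, the Gram--Schmidt process loses~$O(n_0\log n_0)$ bits. Passing from the basis~$\phi_{n,i}$ to Fourier coefficients loses~$O(P)$ bits. This proves correctness.

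We turn to the cost. In the stable range we have~$M=O(b+\Lambda+\log d)$, and it suffices to know~$Q_M$ to~$O(M)$ bits. By~\eqref{eq:lens}, each of its entries is an integral over a square. The integrand extends holomorphically to a fixed complex neighborhood of the square, because~$\frac35<\frac58$, and is bounded there by~$2^{O(M)}$. Gaussian quadrature with~$O(M)$ nodes in each direction thus gives the required accuracy. At each node we need~$e(\tau L)$ and~$e(-L/\tau)$. Cauchy's estimate and~\eqref{eq:size} give~$\|L\|\le2^\lambda$, so scaling and squaring computes them with~$M^{O(1)}$ matrix products. The power~$X$ takes~$O(M)$ further products of matrices of size~$dM$. In total,
\begin{gather}\label{eq:cost}
  \text{$X$ costs $M^{O(1)}$ sums and products of $d\times d$ matrices with $M^{O(1)}$-bit entries,}
\end{gather}
and this working precision makes all rounding errors negligible. Steps~4 and~5 take polynomial time.
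\end{proof}

This proves parts~(1) and~(2) of Theorem~\ref{thm:A}. The dependence on~$d$ improves if a spanning set is acceptable. Let~$\omega$ be the exponent of matrix multiplication.

\begin{corollary}\label{cor:fast}
In the stable range, the dimension of\/~$\rmM_k(\rho)$ and, with error at most~$2^{-B}$, the first~$P$ Fourier coefficients of the spanning set~$\Pi\phi_{n,i}$, $n<M_0$, can be computed in time~$d^{\omega+\epsilon}(\Lambda+P+B)^{O(1)}$.

If~$k>2$ is fixed and~$\rho$ is a Weil representation or is induced from a character of finite order of any finite index subgroup, then time~$d^{2+\epsilon}(P+B)^{O(1)}$ suffices.
\end{corollary}

\begin{proof}
Run Steps~1 and~2 with~$b=B+O(P)$. The first claim is~\eqref{eq:cost}. In the second case, $\rho$ is unitary in its usual basis, so~$\beta$ and~$M_0$ are bounded and~$s=O(M)$. We apply~$1-Q_M/\beta$ successively~$s$ times to each of the~$n_0$ vectors, through the quadrature formula and without forming a matrix. Each application needs~$M^{O(1)}$ products of a vector with~$\rho(S)^{\pm1}$ or with some~$e(zL)$. These take time~$d^{1+\epsilon}M^{O(1)}$ by the fast Fourier transform. Indeed, for Weil representations~$L$ is diagonal and~$\rho(S)$ is a discrete Fourier transform. For induced characters~$\rho(S)$ and~$\rho(T)$ are monomial, and after a diagonal rescaling~$L$ is diagonalized by Fourier transforms along the cycles of~$\rho(T)$.
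\end{proof}

\section{Types with finite image}\label{sec:finite}

In this section the values of~$\rho$ generate a finite subgroup of~$\mathrm{GL}_d(K)$ for a number field~$K\subset\CC$. The field is given by a minimal polynomial and an approximate root. We let~$\ell\ge d^2[K:\QQ]$ be the bit length of~$K$, $\rho(S)$, and~$\rho(T)$ in dense notation. Since~$\rho(S)^2=e(-k/2)$, the weight is rational with denominator~$O(\ell^2)$. After an extension of degree at most six, we may assume that~$e(k/12)\in K$. Then
\begin{gather*}
  \sigma=\nu_{-k}\rho:\ \Ga\longrightarrow\mathrm{GL}_d(K)
\end{gather*}
is a representation with finite image~$G$. Write~$n=\#G$, and let~$N_\sigma$ be the order of~$\sigma(T)$. The group~$G$ preserves a lattice in~$K^d$ and, by Minkowski's lemma, acts faithfully on its reduction modulo~$3$. Hence~$N_\sigma\le n\le3^{\ell^2}$.

\subsection{The coefficient field}\label{ssec:field}

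Order the coordinates of the Fourier coefficients lexicographically. Each space~$\rmM_{k+12m}(\rho)$ with~$m\in\ZZ$ then has a unique reduced echelon basis. We let~$F_\rho$ be the field generated over~$K'=K(e(1/N_\sigma))$ by the Fourier coefficients of all these bases. Note that~$L$ and its eigenspaces are defined over~$K'$.

\begin{lemma}\label{la:field}
We have~$[F_\rho:K']\le n^2$. If~$\sigma$ is trivial on~$\Ga(N)$, then~$F_\rho\subseteq K(e(1/N))$.
\end{lemma}

\begin{proof}
Inside the field of Puiseux series in~$q$ over~$\Qbar$, let~$\mathcal A$ be the maximal algebraic extension of~$\Qbar(j)$ that is unramified outside~$0$, $1728$, $\infty$ and whose ramification indices divide~$3$ above~$0$ and~$2$ above~$1728$. By Riemann's existence theorem, it consists of modular functions, and its Galois group is the profinite completion of~$\Ga$. The space~$\eta^{-2k-24m}\rmM_{k+12m}(\rho)$ is spanned by those $\sigma$-equivariant vectors in~$\mathcal A^d$ that are integral over~$\Qbar[j]$ and have no exponent below~$-m-k/12$.

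The group~$\Gal(\Qbar/K')$ acts on~$\mathcal A$ coefficientwise. It preserves the last two conditions, and it acts by conjugation on the continuous homomorphisms from~$\Gal(\mathcal A/\Qbar(j))$ to~$G$. There are at most~$n^2$ of these, and the stabilizer of~$\sigma$ fixes all echelon bases. This gives the first claim. For the second one, recall that~$\Gal(\Qbar/\QQ(e(1/N)))$ commutes with~$\Ga$ on modular functions of level~$N$; see~\cite[Section~6.2]{Shi}.
\end{proof}

If~$\rho$ is a congruence type of level~$N$ in integral or half-integral weight, then~$\sigma$ is trivial on~$\Ga(24N)$. So Lemma~\ref{la:field} justifies both values of~$D$ in Theorem~\ref{thm:B}.

\subsection{Denominators of Puiseux coefficients}

Let~$\xi:Y\to\PP^1$ be any Galois cover of degree~$n$ over a number field~$F$, and let~$v$ be a finite place of~$F$. Assume that the Gauss valuation of~$F(\xi)$ at~$v$ has ramification index one in~$F(Y)$. Write~$\|f\|_v$ for the maximum of its extensions to~$F(Y)$.

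\begin{lemma}\label{la:derivative}
For~$f\in F(Y)$ we have~$\|df/d\xi\|_v\le|n|_v^{-1}\|f\|_v$.
\end{lemma}

\begin{proof}
Let~$\cO$ be the Gauss valuation ring, which is preserved by~$d/d\xi$, and let~$\cO'$ be its integral closure in~$F(Y)$. The trace dual of~$\cO'$ is a Galois invariant fractional ideal. By our assumption, it therefore equals~$a\cO'$ for some~$a\in F$. Taking the trace of~$a$ gives~$na\in\cO$. (This is a special case of an argument of Lenstra in~\cite{Jav}.)

Let~$a_i$ be an $\cO$-basis of~$\cO'$ and~$b_i$ the dual basis, so that~$nb_i\in\cO'$ and~$\sum_ia_ib_i=1$. For~$f\in\cO'$, write~$fa_i=\sum_jc_{ij}a_j$ with~$c_{ij}\in\cO$. Then~$fb_j=\sum_ic_{ij}b_i$. Differentiate the first relation, multiply it by~$b_i$, and sum over~$i$. The terms with derivatives of the~$a_i$ cancel by the second relation, and we are left with~$f'=\sum_{i,j}c_{ij}'a_jb_i$. Hence~$nf'\in\cO'$, and the lemma follows by scaling.
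\end{proof}

We deduce a form of Eisenstein's theorem; compare Dwork and Robba~\cite{DR}. Assume that~$\xi$ is branched only above~$0$, $1$, $\infty$, with ramification indices dividing~$N'$. Let~$t$ be one of the local parameters~$\xi$, $1-\xi$, and~$1/\xi$.

\begin{lemma}\label{la:puiseux}
Let~$f\in F(Y)$ have no poles except above~$t=1$ and~$t=\infty$. If~$\sum_{i\ge0}a_it^{i/N'}$, $a_i\in F$, is its expansion at a point above~$t=0$, then~$|a_i|_v\le|i!\,n^i|_v^{-1}\|f\|_v$.
\end{lemma}

\begin{proof}
Assume that~$\|f\|_v=1$, and put~$\partial=N't\,d/dt$ and~$f_i=n^i\,\partial(\partial-1)\cdots(\partial-i+1)f$. Lemma~\ref{la:derivative} gives~$\|f_i\|_v\le1$. At every point above~$t=0$, the expansion of~$f_i$ has no exponent below~$i/N'$. Hence~$f_i^{N'}/t^i$ has norm at most one and no poles except above~$t=1$ and~$t=\infty$. The coefficients of its characteristic polynomial over~$F(t)$ are thus polynomials in~$t$ and~$1/(1-t)$ with $v$-integral coefficients. Setting~$t=0$, we see that~$(i!\,n^ia_i)^{N'}$ is $v$-integral.
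\end{proof}

\subsection{The height bound}

\begin{theorem}\label{thm:height}
The first~$P$ Fourier coefficients of the reduced echelon basis of\/~$\rmM_k(\rho)$ have height at most~$(\ell+N_\sigma+|k|+P)^{O(1)}$, with effective absolute constants.
\end{theorem}

\begin{proof}
We call a quantity \emph{polynomial} if it satisfies this bound. For example, $\log n$ is polynomial. We will realize the components of modular forms as differentials on an abelian variety of polynomial dimension, and apply Bost's bound to it.

\emph{Step 1: The abelian variety.}
Let~$Y$ be the compact modular curve of~$\ker\sigma$ and~$\xi=j/1728$. This is a Galois cover of~$\PP^1$ with group~$G$, branched only above~$0$, $1$, $\infty$, with ramification indices dividing~$N'=6N_\sigma$. Put~$m=\lceil|k|\rceil+2$, and let~$Z$ be the double cover of~$Y$ defined by
\begin{gather*}
  z^2=\xi^{2m}+1 .
\end{gather*}
It is connected, and it is Galois over~$\PP^1$ with group~$G\times\langle\iota\rangle$, where~$\iota z=-z$. For a function~$f$ on~$Y$, the differential~$f\,d\xi/z$ is holomorphic on~$Z$ if and only if the following holds: $f$ has no poles except above~$0$, $1$, $\infty$, and its exponents in the local parameter~$t$ are greater than~$-1$ above~$0$ and~$1$, and greater than~$1-m$ above~$\infty$.

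Let~$\varepsilon\in\QQ[G]$ be the sum of the central idempotents of those irreducible representations that occur in a Galois conjugate of~$\sigma$. This set of representations is closed under duals. We have~$n\varepsilon\in\ZZ[G]$ and~$\dim\varepsilon\QQ[G]\le d^2[K:\QQ]\le\ell$. Let~$W$ be the space of functions~$f$ on~$Y$ such that~$\varepsilon f=f$ and~$f\,d\xi/z$ is holomorphic. Its complex span contains all components of all elements of~$\eta^{-2k}\rmM_k(\rho)$.

The bundle~$(\xi_*\cO_Y)(-1)$ has no nonzero sections. So~$\varepsilon\,\xi_*\cO_Y$ is a sum of at most~$\ell$ line bundles of nonpositive degree. Multiplication by~$\xi(1-\xi)$ embeds~$W$ into the sections of its twist by~$\cO(m+1)$. Hence~$g=\dim W\le(m+2)\ell$ is polynomial. We may assume that~$g>0$.

Let~$A\subseteq\Jac(Z)$ be the image of the endomorphism~$n\varepsilon(1-\iota)$. Pullback along~$Z\to\Jac(Z)\to A$ identifies the invariant differentials of~$A$ with the~$f\,d\xi/z$ for~$f\in W$. In particular~$\dim A=g$.

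\emph{Step 2: The expansion map.}
Fix a Puiseux expansion in~$t^{1/N'}$ at one point of~$Y$ above each of~$0$, $1$, and~$\infty$. Above~$\infty$ we take the cusp~$i\infty$, with~$t^{1/N'}\sim(1728q)^{1/N'}$. Choose a number field~$F\supseteq K'$ over which all these data are defined, and enlarge it so that the reduced fibre theorem applies to~$Z$. Then Lemma~\ref{la:derivative} applies to~$Y$ and~$Z$, and Lemma~\ref{la:puiseux} to~$Y$, at all finite places. Put~$\mu=P+m$, and let
\begin{gather*}
  \Phi:W\longrightarrow F^a
\end{gather*}
send~$f$ to the coefficients of exponent at most~$\mu$ in the three expansions of all translates of~$f$ under~$G$. This map is injective, $G$ acts by permuting its coordinates, and~$\log a$ is polynomial.

We equip~$W$ with norms through its identification with the invariant differentials of~$A$. At finite places we use the N\'eron model. At infinite places we restrict the Hermitian form of the principal polarization of~$\Jac(Z)$ to the tangent space of~$A$, and take the dual norm. On~$F^a$ we use the maximum norm at finite places and the Euclidean norm at infinite places. We claim that~$\Phi$ has operator norm at most~$\gamma_v\ge1$ at~$v$, where~$\sum_v\log\gamma_v$ is polynomial.

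Let~$v$ be finite, and let~$f\in W$ have norm at most one. By the N\'eron mapping property, $f\,d\xi/z$ is a regular differential at the generic points of the fibre above~$v$ of the normal model of~$Z$. By Lemma~\ref{la:derivative}, the derivation~$2n\,d/d\xi$ preserves the local rings at these points. Pairing it with the differential gives~$\|2nf/z\|_v\le1$. As~$\|z\|_v\le1$, we obtain~$\|f\|_v\le|2n|_v^{-1}$. Lemma~\ref{la:puiseux}, applied to~$t^mf$, shows that we may take
\begin{gather*}
  \gamma_v=|2n\cdot i!\,n^i|_v^{-1},\qquad i=N'(\mu+m).
\end{gather*}
The sum of~$\log\gamma_v$ over all finite places is~$\log(2n\cdot i!\,n^i)$, which is polynomial.

Let~$v$ be infinite, and let~$f\in W$ have norm at most one. On the tangent space of~$\Jac(Z)$, the endomorphism~$n\varepsilon(1-\iota)$ is~$2n$ times an orthogonal projection. The dual norm on its cotangent space is an absolute multiple of the $L^2$-norm on~$Z_v(\CC)$. So~$f\,d\xi/z$ has $L^2$-norm~$O(n)$. The cover~$Y_v(\CC)\to\PP^1$ is unramified above~$0<|t|<1$, and~$|z|\le2^{O(m)}$ for~$\frac14<|t|<\frac34$. The mean value inequality gives~$|f|\le n2^{O(m)}$ above~$|t|=\frac12$. By Cauchy's estimate, all coordinates of~$\Phi(f)$ are at most~$n2^{O(\mu)}$. This proves the claim.

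\emph{Step 3: The slope inequality.}
Choose the basis~$f_1,\ldots,f_g$ of~$W$ for which the matrix with rows~$\Phi(f_i)$ is in reduced echelon form. Let~$\theta=f_1\wedge\cdots\wedge f_g$, viewed as a $g$-form on~$A$, and let~$\|\theta\|_v'$ be the norm induced by the norm on~$W$. Each nonzero entry of the matrix is a maximal minor up to sign, and so is~$1$. All maximal minors are bounded at~$v$ by~$\gamma_v^g\|\theta\|_v'$. The height of the matrix is therefore at most
\begin{gather*}
  g\sum_v\log\gamma_v+\sum_v\log\|\theta\|_v' .
\end{gather*}
At finite places, $\|\theta\|_v'$ is the norm~$\|\theta\|_v$ in Bost's bound. At infinite places, $\|\theta\|_v^2=C^g(\|\theta\|_v')^2\,\Theta^g/g!$, where~$\Theta$ is the restriction of the principal polarization to~$A$. As~$\Theta^g/g!$ is a positive integer, Bost's bound shows that the second sum is at most~$O(g)$. Hence the family~$\Phi(f_1),\ldots,\Phi(f_g)$ has polynomial height.

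\emph{Step 4: Return to modular forms.}
The space~$\eta^{-2k}\rmM_k(\rho)$ consists of those~$f\in W^d\otimes_F\CC$ that satisfy~$f\circ S=\sigma(S)f$ and~$f\circ T=\sigma(T)f$, have no negative exponent above~$0$ and~$1$, and have no exponent below~$-k/12$ above~$\infty$. Expressed through~$\Phi$, these conditions form a linear system of polynomial height in~$dg$ unknowns. So this space has a basis whose image under~$\Phi$ has polynomial height.

In the expansion at~$i\infty$, substitute~$t=1728/j$ and multiply by~$\eta^{2k}$. The exponents up to~$\mu$ determine the first~$P$ Fourier coefficients. The series that occur are
\begin{gather*}
  t^s\eta^{2k}=1728^s\,q^{s+k/12}\,(qj)^{-s}\prod_{i\ge1}(1-q^i)^{2k},
  \qquad s\in\tfrac1{N'}\ZZ,\ |s|\le\mu .
\end{gather*}
The last two factors are rational powers of fixed convergent series in~$1+q\ZZ[[q]]$. If~$N''$ is a common denominator of the exponents, then their $i$-th coefficients have denominator dividing~$(N'')^{2i}$ and size~$2^{O(i+\mu)}$. So the substitution preserves polynomial height, and by Section~\ref{ssec:heights} so does the passage to echelon form.
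\end{proof}

\subsection{Exact Fourier coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Here \emph{polynomial} refers to~$\ell+|k|+P+D$. Since~$F_\rho$ contains~$e(1/N_\sigma)$, we have~$N_\sigma\le2D^2$. We compute~$N_\sigma$, the projections~$N_\sigma^{-1}\sum_{b\bmod N_\sigma}e(-ab/N_\sigma)\sigma(T)^b$ to the eigenspaces of~$\sigma(T)$, and from them~$L$. This formula also shows that~\eqref{eq:size} holds with a polynomial~$\lambda$.

Choose the least~$m\ge0$ with~$k'=k+12m\ge C_0\lambda$. Then~$\rho$, viewed as a type of weight~$k'$, is in the stable range. Let~$M_0$ belong to this weight, and put~$P'=P+m+M_0$. Algorithm~\ref{alg:main} approximates the matrix~$H$ whose columns are the first~$P'$ Fourier coefficients of an orthonormal basis of~$\rmM_{k'}(\rho)$. By~\eqref{eq:sturm}, its singular values lie between~$2^{-O(P')}$ and~$2^{O(P')}$. So we can compute any polynomial number of digits of
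\begin{gather*}
  \Pi'=H(H^*H)^{-1}H^*
\end{gather*}
in polynomial time. This matrix depends only on the column space of~$H$, and hence we obtain it also from the echelon basis. Its entries therefore lie in the compositum of~$F_\rho$ and its complex conjugate, which has degree at most~$D^2$. By Theorem~\ref{thm:height} they have polynomial height.

We now recognize them as in Section~\ref{ssec:heights}. To obtain a primitive element~$\zeta$ of the field that they generate, start from~$\zeta=0$, and for each entry~$p$ replace~$\zeta$ by an element of maximal degree among the~$\zeta+ip$ with integers~$0\le i\le D^4$. Heights remain polynomial in this process. We express each entry in terms of~$\zeta$ by factoring its minimal polynomial over~$\QQ(\zeta)$, which takes polynomial time~\cite{Len}, and comparing the roots numerically.

The image of~$\Pi'$ is now known exactly, and by~\eqref{eq:sturm} it is an isomorphic copy of~$\rmM_{k'}(\rho)$. The subspace on which the first~$m$ Fourier coefficients vanish is~$\eta^{24m}\rmM_k(\rho)$. We compute a basis of it and divide by~$\eta^{24m}$.
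\end{proof}

\section{Small weights}\label{sec:small}

It remains to prove part~(3) of Theorem~\ref{thm:A}, which is the content of the next two propositions.

\begin{proposition}
If~$\rho$ has growth exponent~$\alpha$ and~$k<-\alpha$, then~$\rmM_k(\rho)=0$.
\end{proposition}

\begin{proof}
For~$f\in\rmM_k(\rho)$, put~$h(\tau)=(\tau+i)^kf(\tau)$. By~\eqref{eq:lattice}, we have~$|h(\ga\tau)|\ll\|\ga\|^{k+\alpha}|f(\tau)|$ for~$\tau\in\cF$, which tends to zero as~$\|\ga\|\to\infty$. So~$\max_\ga|h(\ga\tau)|$ exists and is a continuous invariant function of~$\tau$. If~$f\ne0$, its logarithm is a subharmonic function of~$j\in\CC$ that is at most~$O(\log\log|j|)$ at infinity, and hence constant. Then~$|h|$ attains its supremum on~$\HS$ and is constant, too. This contradicts~$h(\ga\tau)\to0$.
\end{proof}

\begin{proposition}\label{prop:undecidable}
Let~$\alpha\ge0$ be an integer and let~$k$ be rational with~$-\alpha\le k<2+\alpha$. There are types~$\rho_t$, $0\le t\le\frac12$, of weight~$k$ and growth exponent~$\alpha$, for which~$L$ is computable and independent of~$t$, the matrix~$\rho_t(S)$ is computable from~$t$, and
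\begin{gather*}
  \dim\rmM_k(\rho_t)=\dim\rmM_k(\rho_0)-1\qquad\text{for $t>0$.}
\end{gather*}
No algorithm determines~$\dim\rmM_k(\rho_t)$ from approximations to~$\rho_t$ for all computable~$t$.
\end{proposition}

\begin{proof}
The commutator subgroup of~$\Ga$ is free on two generators and has coset representatives~$1,T,\ldots,T^5$. Its modular curve has genus one and a single cusp~$\infty$, of width six. Let~$\chi_t$ be the character that sends the generators to~$e(t)$ and~$1$. It is unitary and trivial on~$T^6$. So it defines a line bundle~$\mathcal L_t$ of degree zero, which is trivial only for~$t=0$. Let~$\sigma_t$ be its induction to~$\Ga$, and note that~$\sigma_t(T)$ does not depend on~$t$.

Let~$0\le w<2$ and~$i\in\ZZ$. The character of~$\eta^4$ is trivial on commutators, and~$\eta^{2w+4i}$ has order~$i+w/2$ in~$q^{1/6}$. Division by it thus identifies~$\rmM_{w+2i}(\nu_w\sigma_t)$ with the sections of~$\mathcal L_t(i\cdot\infty)$. For~$i\ne0$ the dimension of this space does not depend on~$t$. For~$i=0$ it is one if~$t=0$ and zero otherwise.

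We shift this jump to weight~$k$ by the splitting of Kuga and Shimura~\cite{KS}. The vector~$v_1=(\tau,1)^{\mathrm t}$ and its Serre derivative~$v_2$ are modular forms of weights~$-1$ and~$1$ for the standard representation, and their determinant is a nonzero constant. Expansion in the frame~$v_1^iv_2^{\alpha-i}$ gives
\begin{gather*}
  \rmM_k(\sym^\alpha\otimes\,\nu_w\sigma_t)\cong\bigoplus_{i=0}^\alpha\rmM_{k-\alpha+2i}(\nu_w\sigma_t),
\end{gather*}
where we take for~$w$ the unique one among the weights~$k-\alpha+2i$ that lies in~$[0,2)$. So~$\rho_t=\sym^\alpha\otimes\,\nu_w\sigma_t$ has the stated properties.

Given a Turing machine, let~$t=2^{-s}$ if it halts after exactly~$s\ge1$ steps, and~$t=0$ if it never halts. This number can be approximated to any accuracy. An algorithm for the dimension would thus solve the halting problem.
\end{proof}

These types satisfy~\eqref{eq:size} with~$\lambda=O(\alpha+1)$. Hence the condition~$k\ge C_0\lambda$ is also optimal, up to the value of~$C_0$.

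\section{Comparison with other methods}\label{sec:comparison}

\subsection{Congruence types}

The algorithms of Cohen~\cite{Coh} for induced Dirichlet characters, of Williams~\cite{Wil} for Weil representations, and of Magnusson and Raum~\cite{MR} for general congruence types all work with Eisenstein series. They have been implemented, while ours has not, and we make no claim about practical performance. For congruence types, one can also reach small weights by combining Khuri-Makdisi's generators~\cite{KM} with division by a known form, a device that is standard in weight one~\cite{Buz} and that we used in the proof of Theorem~\ref{thm:B}. The substance of that theorem lies in the noncongruence case.

The heuristic cost of the main step in~\cite{MR} is~$N^{3+\epsilon}d^2$ field operations at level~$N$. Corollary~\ref{cor:fast} is a proved bound on bit operations that does not involve the level. It produces approximations rather than exact coefficients, however, so the two bounds do not measure the same task.

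\subsection{Noncongruence types}

Modular forms for a noncongruence subgroup can be obtained from the associated Belyi map; see the survey~\cite{SV}. In practice they are computed by Hejhal's method, followed by lattice reduction~\cite{KMSV,BMR}. Berghaus, Monien, and Radchenko point out in~\cite{BMR} that their choice of truncation is not rigorous. In our variant of the method, Theorem~\ref{thm:gap} and Lemma~\ref{la:power} control the truncation, and Theorem~\ref{thm:height} says how many digits the lattice reduction needs.

A second approach uses modular differential equations~\cite{BG,FM}. It gives explicit formulas in small dimension, but in general the equation contains accessory parameters that have to be found from~$\rho$. The recent algorithm of Bonnefoy, Rausch de Traubenberg, and Saulquin~\cite{BRS} treats types with finite image through tensor products of such explicit forms, and relies on a generation criterion that is checked case by case. Algorithm~\ref{alg:main} needs no differential equation, which is why it is not restricted in dimension.

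\begin{thebibliography}{99}
\footnotesize
\bibitem{BG} P.~Bantay and T.~Gannon, Vector-valued modular functions for the modular group and the hypergeometric equation, \emph{Commun. Number Theory Phys.} 1 (2007).
\bibitem{BMR} D.~Berghaus, H.~Monien, and D.~Radchenko, On the computation of modular forms on noncongruence subgroups, arXiv:2207.13365.
\bibitem{BRS} Q.~Bonnefoy, M.~Rausch de Traubenberg, and V.~Saulquin, Algorithmic construction of vector-valued modular forms and application to an $A_4\times\ZZ_4$-invariant model of leptons, arXiv:2611.08387.
\bibitem{BSV} A.~Booker, A.~Str\"ombergsson, and A.~Venkatesh, Effective computation of Maass cusp forms, \emph{Int. Math. Res. Not.} (2006).
\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud, Formal and rigid geometry IV. The reduced fibre theorem, \emph{Invent. Math.} 119 (1995).
\bibitem{Buz} K.~Buzzard, Computing weight one modular forms over $\CC$ and $\overline{\mathbb F}_p$, arXiv:1205.5077.
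\bibitem{CF} L.~Candelori and C.~Franc, Vector valued modular forms and the modular orbifold of elliptic curves, arXiv:1506.09192.
\bibitem{Coh} H.~Cohen, Expansions at cusps and Petersson products in Pari/GP, in \emph{Elliptic Integrals, Elliptic Functions and Modular Forms in Quantum Field Theory}, Springer, 2019.
\bibitem{DR} B.~Dwork and P.~Robba, On natural radii of $p$-adic convergence, \emph{Trans. Amer. Math. Soc.} 256 (1979).
\bibitem{EC} B.~Edixhoven and J.-M.~Couveignes (eds.), \emph{Computational Aspects of Modular Forms and Galois Representations}, Princeton University Press, 2011.
\bibitem{FM} C.~Franc and G.~Mason, Hypergeometric series, modular linear differential equations, and vector-valued modular forms, arXiv:1503.05519.
\bibitem{GR} \'E.~Gaudron and G.~R\'emond, Th\'eor\`eme des p\'eriodes et degr\'es minimaux d'isog\'enies, \emph{Comment. Math. Helv.} 89 (2014).
\bibitem{Hej} D.~Hejhal, On eigenfunctions of the Laplacian for Hecke triangle groups, in \emph{Emerging Applications of Number Theory}, Springer, 1999.
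\bibitem{Jav} A.~Javanpeykar, Polynomial bounds for Arakelov invariants of Belyi curves, with an appendix by P.~Bruin, \emph{Algebra Number Theory} 8 (2014).
\bibitem{KLL} R.~Kannan, A.~K.~Lenstra, and L.~Lov\'asz, Polynomial factorization and nonrandomness of bits of algebraic and some transcendental numbers, \emph{Math. Comp.} 50 (1988).
\bibitem{KM} K.~Khuri-Makdisi, Moduli interpretation of Eisenstein series, \emph{Int. J. Number Theory} 8 (2012).
\bibitem{KMSV} M.~Klug, M.~Musty, S.~Schiavone, and J.~Voight, Numerical calculation of three-point branched covers of the projective line, \emph{LMS J. Comput. Math.} 17 (2014).
\bibitem{KnM1} M.~Knopp and G.~Mason, Vector-valued modular forms and Poincar\'e series, \emph{Illinois J. Math.} 48 (2004).
\bibitem{KnM2} M.~Knopp and G.~Mason, Logarithmic vector-valued modular forms, arXiv:0910.3976.
\bibitem{KS} M.~Kuga and G.~Shimura, On vector differential forms attached to automorphic forms, \emph{J. Math. Soc. Japan} 12 (1960).
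\bibitem{Len} A.~K.~Lenstra, Factoring polynomials over algebraic number fields, in \emph{Computer Algebra (EUROCAL 1983)}, Springer, 1983.
\bibitem{MR} T.~Magnusson and M.~Raum, On the computation of general vector-valued modular forms, arXiv:2202.06676.
\bibitem{RX} M.~Raum and J.~Xi\`a, All modular forms of weight 2 can be expressed by Eisenstein series, arXiv:1908.03616.
\bibitem{Shi} G.~Shimura, \emph{Introduction to the Arithmetic Theory of Automorphic Functions}, Princeton University Press, 1971.
\bibitem{SV} J.~Sijsling and J.~Voight, On computing Belyi maps, arXiv:1311.2529.
\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.
\bibitem{Wil} B.~Williams, Poincar\'e square series for the Weil representation, \emph{Ramanujan J.} 47 (2018).
\end{thebibliography}

\end{document}
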